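# A SHORT PROOF OF POSITIVITY FOR CERTAIN WEYL GROUP REPRESENTATIONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lusztig has constructed a family of positive modules over the convolution algebra of equivariant vector bundles on the square of a finite set, for an elementary abelian 2-group. We identify each of them with the space of invariants of a group permuting a positive basis, which proves positivity without computing any structure constant. The argument works for every finite group. It shows that the new representations of a Weyl group are positive in all types, including the exceptional ones.

## Introduction

**0.1.** Let $G$ be a finite group and $X$ a finite $G$-set. Let $R$ be the complexified Grothendieck group of $G$-equivariant vector bundles on $X^2$. It is an algebra under the convolution

$$(V*V')_{x,z}=\bigoplus_{y\in X}V_{x,y}\otimes V'_{y,z},$$

and the irreducible bundles form its *standard basis*. Following [L25], call a finite dimensional $R$-module *positive* if it has a basis in which every standard basis element of $R$ has a matrix with entries in $\mathbf R_{\ge0}$.

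**0.2.** For $G$ an elementary abelian 2-group, Lusztig [L25] defines $R$-modules $(MP)$ attached to certain pairs of subgroups $M\subset P$. His main theorem says that they are positive, and he also decomposes them into simple modules. His proof computes the structure constants of $(MP)$, the character of $(MP)$, and the centre and irreducible characters of $R$.

We replace these computations by one observation. The algebra $R$ acts with nonnegative integer matrices on the Grothendieck group of $M$-equivariant bundles on $X$. The group $P$ commutes with this action and permutes the basis. So the $P$-invariants form a positive module, and this module is $(MP)$.

Positivity is proved in §1, for any finite group. The decomposition is found in §2, and the identification with $(MP)$ is made in §3. These three sections use only elementary character theory. The theorem of [L25] is Theorem 3.2 below.

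**0.3.** It is deduced in [L25, 7.5] that the new representations [L19] of a classical Weyl group are positive, and the same is expected there for the exceptional types. In §4 we prove this in all types.

**0.4.** The description of $R$ by traces in 2.2 goes back to [L87a, §2] and appears in [L25, §4] for elementary abelian 2-groups; we include its proof. Two extreme cases of Theorem 1.2 were known: $H=H'$ gives the usual left ideals of $R$ (see 1.3), and $H=\{1\}$, $H'=G$ gives the module of [L18, §4]. The action in 1.1 is a standard example of a module category, see [O]. The pairs $(H,H')$ and the multiplicities $S_{H,H'}$ come from [L19]. Such pairs also occur in Davydov's classification [D] of commutative separable algebras in the Drinfeld centre of a finite group. That classification suggested our construction but is not used.

**0.5. Notation.** For a finite group $A$ and a finite $A$-set $Y$, let $K_A(Y)$ be the *complexified* Grothendieck group of $A$-equivariant complex vector bundles ($A$-bundles) on $Y$. Thus $R=K_G(X^2)$. Let $\mathbf C[Y]$ be the space of functions $Y\to\mathbf C$. Superscripts denote fixed points or invariants, and $Z(g)$ is the centralizer of $g$ in $G$. In §§1, 2 we fix subgroups $H\subset H'$ of $G$ with $H$ normal in $H'$.

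## 1. The modules $K_H(X)^{H'}$

**1.1.** For a $G$-bundle $V$ on $X^2$ and an $H$-bundle $U$ on $X$, define an $H$-bundle $V*U$ on $X$ by

$$(V*U)_x=\bigoplus_{y\in X}V_{x,y}\otimes U_y,$$

with $H$ acting diagonally. This makes $K_H(X)$ an $R$-module.

For $g\in H'$ let ${}^gU$ be the $H$-bundle with fibres $({}^gU)_x=U_{g^{-1}x}$, on which $h\in H$ acts as $g^{-1}hg$ acts on $U$. This defines an action of $H'$ on $K_H(X)$ which permutes the irreducible bundles. Hence the sums over the $H'$-orbits of irreducible bundles form a basis of $K_H(X)^{H'}$. We call them the *orbit sums*.

**Theorem 1.2.** *The subspace $K_H(X)^{H'}$ is an $R$-submodule of $K_H(X)$. In the basis of orbit sums, every standard basis element of $R$ has a matrix with entries in $\mathbf N$. In particular, this module is positive.*

Let $V$ be a $G$-bundle on $X^2$ and let $g\in H'$. The maps

$$g\otimes1:V_{g^{-1}x,g^{-1}y}\otimes U_{g^{-1}y}\to V_{x,y}\otimes U_{g^{-1}y}$$

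give an isomorphism of $H$-bundles ${}^g(V*U)\cong V*{}^gU$. So $H'$ commutes with $R$, and the invariants form a submodule.

If $b$ is an orbit sum, then $V*b$ is the class of a bundle, so its coefficients on the irreducible bundles lie in $\mathbf N$. It is $H'$-invariant, so these coefficients are constant on orbits. Thus $V*b$ is an $\mathbf N$-linear combination of orbit sums. The theorem is proved.

**1.3.** Let $o$ be a $G$-orbit in $X$, and let $D$ be the stabilizer of a point $y_0\in o$. The bundles supported on $X\times o$ span a left ideal $R_o$ of $R$. Restriction to $X\times\{y_0\}$ is an equivalence from $G$-bundles on $X\times o$ to $D$-bundles on $X$, and it commutes with $V*{}$. Hence

(a) *restriction to $X\times\{y_0\}$ is an isomorphism of $R$-modules $R_o\to K_D(X)$.*

## 2. Traces and simple modules

**2.1.** Let $A$ be a finite group and $Y$ a finite $A$-set. The *character* of an $A$-bundle $U$ on $Y$ is the function $(a,y)\mapsto\mathrm{tr}(a,U_y)$ on the set of pairs with $ay=y$.

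(a) *Taking characters identifies $K_A(Y)$ with the space of $A$-invariant functions on $\{(a,y)\in A\times Y;\ ay=y\}$.*

Indeed, we may assume that $Y$ is a single orbit. Then (a) says that the irreducible characters of a stabilizer form a basis of its class functions.

**2.2.** For a $G$-bundle $V$ on $X^2$ and $g\in G$, let $V(g)$ be the matrix $(\mathrm{tr}(g,V_{x,y}))_{x,y\in X^g}$. For an $H$-bundle $U$ on $X$ and $h\in H$, let $U(h)\in\mathbf C[X^h]$ be the column vector $(\mathrm{tr}(h,U_x))_{x\in X^h}$. In the direct sums defining convolution, only the summands with $y$ fixed contribute to a trace. Therefore

(a) $(V*V')(g)=V(g)V'(g)$ and $(V*U)(h)=V(h)U(h)$.

Thus $R$ acts on each $\mathbf C[X^g]$. By (a) and 2.1(a), we have an algebra isomorphism

(b) $R\cong\bigoplus_g\mathrm{End}_{Z(g)}(\mathbf C[X^g])$,

where $g$ runs over representatives of the conjugacy classes of $G$.

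Let $\mathcal M(G)$ be the set of $G$-conjugacy classes of pairs $(g,\rho)$, with $g\in G$ and $\rho$ an irreducible representation of $Z(g)$. The $R$-module

$$L_{g,\rho}=\mathrm{Hom}_{Z(g)}(\rho,\mathbf C[X^g])$$

depends, up to isomorphism, only on the class of $(g,\rho)$. By (b) and Schur's lemma, $R$ is semisimple, and the nonzero $L_m$ with $m\in\mathcal M(G)$ are its simple modules, each listed once.

We set

$$S_{H,H'}=\sum_h\sum_\rho\dim\big(\rho^{Z(h)\cap H'}\big)\,(h,\rho)\in\mathbf N[\mathcal M(G)],$$

where $h$ runs over representatives of the $H'$-conjugacy classes contained in $H$, and $\rho$ over the irreducible representations of $Z(h)$. We write $S_{H,H'}(m)$ for the coefficient of $m$.

**Theorem 2.3.** *There are isomorphisms of $R$-modules*

$$K_H(X)^{H'}\cong\Big(\bigoplus_{h\in H}\mathbf C[X^h]\Big)^{H'}\cong\bigoplus_{m\in\mathcal M(G)}L_m^{\oplus S_{H,H'}(m)},$$

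*the first of which is given by taking characters.*

The character of ${}^gU$ at $(h,x)$ is that of $U$ at $(g^{-1}hg,g^{-1}x)$. So 2.1(a) and 2.2(a) give the first isomorphism. The middle term is $\bigoplus_h\mathbf C[X^h]^{Z(h)\cap H'}$, with $h$ running over the representatives above. Substituting $\mathbf C[X^h]=\bigoplus_\rho\rho\otimes L_{h,\rho}$ gives the second isomorphism. The theorem is proved.

## 3. The modules $(MP)$

**3.1.** In this section $G=E$ is a finite dimensional $\mathbf Z/2$-vector space. A linear form $\epsilon$ on a subspace is identified with the character $(-1)^\epsilon$. Then $\mathcal M(E)=E\times E^*$, and $L_{e,e^*}$ is the $e^*$-eigenspace of $\mathbf C[X^e]$. It is nonzero exactly when the stabilizer of some point of $X$ contains $e$ and is killed by $e^*$. In that case it is the simple module denoted by $((e,e^*))$ in [L25].

We recall the definitions of [L25, 1.5, 2.3, 4.7] in terms of bundles. Let $o$ be an $E$-orbit in $X$ with stabilizer $D$, and let $C$ be any subspace of $E$. Put

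$$M=C\cap D,\qquad P=C+D.$$

Every pair of subspaces $M\subset D\subset P$ arises in this way: take for $C$ the sum of $M$ and a complement to $D$ in $P$.

Let $E\times C$ act on $X\times o$ by $(e,c)(x,y)=(e+x,e+c+y)$. Let $\Omega$ be an orbit, let $B$ be the stabilizer in $E$ of the first coordinates of its points, and let $\alpha\in(B\cap M)^*$. Define $[\Omega]^\alpha\in R$ as the sum of all irreducible $E$-bundles supported in $\Omega$ on whose nonzero fibres $B\cap M$ acts through $\alpha$. These elements form a basis of a subspace $[[Co]]$ of $R_o$. By definition, $(MP)=[[Co]]$.

**Theorem 3.2** (Lusztig).

*(a) $[[Co]]$ is a left ideal of $R$, and it is a positive $R$-module with respect to the basis $\{[\Omega]^\alpha\}$.*

*(b) Let $P^\perp=\{e^*\in E^*;\ e^*|_P=0\}$. Then*

$$[[Co]]\cong\bigoplus_{(e,e^*)\in M\times P^\perp}L_{e,e^*},$$

*and the summands are simple and pairwise nonisomorphic. In particular, the isomorphism class of $(MP)$ depends only on $M$ and $P$.*

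Fix $y_0\in o$. By 1.3(a) and 2.3, characters identify $R_o$ with $\bigoplus_{e\in D}\mathbf C[X^e]^D$, and $K_M(X)^P$ with its submodule $\bigoplus_{e\in M}\mathbf C[X^e]^P$. We show that, under these identifications,

(c) *the elements $[\Omega]^\alpha$ are, up to positive scalars, exactly the orbit sums in $K_M(X)^P$.*

The pair $(e,c)$ fixes $y_0$ in the second coordinate exactly when $e+c\in D$. Hence $\Omega\mapsto\omega=\{x;\ (x,y_0)\in\Omega\}$ is a bijection from the $E\times C$-orbits in $X\times o$ to the $P$-orbits in $X$.

An irreducible $M$-bundle on $X$ is given by an $M$-orbit and a character of its stabilizer in $M$. The group $P$ moves the orbit and fixes the character. So the orbit sums $b_{\omega,\alpha}$ are indexed by the same pairs $(\omega,\alpha)$ as the $[\Omega]^\alpha$. The character of $b_{\omega,\alpha}$ at $(e,x)$ is $(-1)^{\alpha(e)}$ if $x\in\omega$ and $e\in B\cap M$, and is $0$ otherwise.

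The character of $[\Omega]^\alpha$ at $(e,x)$ also vanishes for $x\notin\omega$. For $x\in\omega$ and $e\in B\cap D$ it is

$$\sum_{\epsilon\in(B\cap D)^*;\ \epsilon|_{B\cap M}=\alpha}(-1)^{\epsilon(e)}=\begin{cases}n\,(-1)^{\alpha(e)}&\text{if }e\in M,\\0&\text{if }e\notin M,\end{cases}$$

where $n=|B\cap D|/|B\cap M|$. Thus $[\Omega]^\alpha=n\,b_{\omega,\alpha}$, which proves (c).

Now (a) follows from (c) and 1.2. The decomposition in (b) follows from (c) and 2.3, since $S_{M,P}$ is the sum of the elements of $M\times P^\perp$. Each summand is nonzero because $e\in D$ and $e^*|_D=0$, so the summands are simple and pairwise nonisomorphic by 2.2. The theorem is proved.

## 4. Positivity for Weyl group modules

**4.1.** Let $W$ be an irreducible Weyl group and $c$ a two-sided cell. Let $\mathbf J_c$ be the corresponding summand of the complexified asymptotic Hecke algebra $\mathbf J$, with basis $\{t_w;\ w\in c\}$. We use the isomorphism $\mathbf C[W]\cong\mathbf J$ as in [L25, 7.1]. It turns a $W$-module $\mathcal E$ whose constituents lie in the family of $c$ into a $\mathbf J_c$-module $\mathcal E_\infty$. One calls $\mathcal E$ *positive* if $\mathcal E_\infty$ has a basis in which every $t_w$ ($w\in c$) has a matrix with entries in $\mathbf R_{\ge0}$.

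For a left cell $\Gamma\subset c$, the left ideal $\mathbf J_\Gamma$ spanned by $\{t_w;\ w\in\Gamma\}$ corresponds to the $W$-module carried by $\Gamma$. Let $G$ be the finite group attached to $c$, let $H_\Gamma$ be the subgroup attached to $\Gamma$ in [L87a], and let $X=\bigsqcup_\Gamma G/H_\Gamma$. We use the following published results.

(a) There is an algebra isomorphism $R\to\mathbf J_c$ which takes the standard basis onto $\{t_w;\ w\in c\}$ and $R_{G/H_\Gamma}$ onto $\mathbf J_\Gamma$. (This was conjectured in [L87a, 3.15] and proved in [BFO]; see [L18, 4.4].)

(b) The irreducible representations $\mathcal E_m$ in the family are indexed by a subset $\mathcal M_0\subset\mathcal M(G)$, so their direct sums have classes in $\mathbf N[\mathcal M_0]$. The special representation has class $(1,1)$. The module carried by $\Gamma$ has class $S_{H_\Gamma,H_\Gamma}$. Each new representation has class $S_{H,H'}$, where $H$ is normal in $H'$ and each of $H,H'$ is trivial or conjugate to some $H_\Gamma$. (See [L19, 0.3, 0.4].)

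(c) The special representation is the only positive irreducible representation in the family. (See [L18].)

Our $S_{H,H'}$ agrees with the element defined in [L19, 0.2]. There the coefficient of $(x,\rho)$ is the multiplicity of $\rho$ in the image of $\mathbf C[(G/H)^x]\to\mathbf C[(G/H')^x]$. This image is the permutation module of $Z(x)$ on $\{gH';\ g^{-1}xg\in H\}$. The $Z(x)$-orbits on this set correspond to the $H'$-classes of the elements $h=g^{-1}xg\in H$, and the stabilizer of $gH'$ is $g(Z(h)\cap H')g^{-1}$. Frobenius reciprocity now gives the formula in 2.2.

We identify $R$ with $\mathbf J_c$ by (a). By 1.2, every $\mathcal E$ with $\mathcal E_\infty\cong K_H(X)^{H'}$ is positive. By 3.2(c), this includes all the modules of [L25, 7.5(b)].

**Theorem 4.2.** *Let $\mathcal E$ be a new representation, of class $S_{H,H'}$. Then $\mathcal E_\infty\cong K_H(X)^{H'}$. Hence every new representation of $W$ is positive, and the matrices of the $t_w$ can be taken to have entries in $\mathbf N$.*

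In view of 1.2 and 2.3, it remains only to compare two labellings of the simple modules.

Put $N_\Gamma=S_{H_\Gamma,H_\Gamma}$. By 4.1, $N_\Gamma(m)$ is the multiplicity of $\rho$ in $\mathbf C[(G/H_\Gamma)^x]$ when $m=(x,\rho)$, so $\dim L_m=\sum_\Gamma N_\Gamma(m)$. Every $\mathcal E_m$ occurs in some left cell. Hence, by 4.1(b), $L_m\neq0$ exactly when $m\in\mathcal M_0$. There is therefore a permutation $\sigma$ of $\mathcal M_0$ with $(\mathcal E_m)_\infty\cong L_{\sigma(m)}$, and it suffices to show that $\sigma$ preserves $S_{H,H'}$.

Decompose $\mathbf J_\Gamma\cong K_{H_\Gamma}(X)$ once by 4.1(b) and once by 2.3. This gives

(a) $N_\Gamma(\sigma(m))=N_\Gamma(m)$ for all $\Gamma$ and all $m\in\mathcal M_0$.

The simple module $L_{1,1}\cong K_{\{1\}}(X)^G$ is positive by 1.2, so 4.1(c) gives

(b) $\sigma(1,1)=(1,1)$.

Suppose first that $G$ is abelian and that some $H_\Gamma$ is trivial. By [L19, 0.3] this covers every family of classical type. Then both $H$ and $H'$ are among the $H_\Gamma$. Write $H^\perp$ for the set of characters of $G$ trivial on $H$. The element $S_{H,H'}$ is the sum over

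$$H\times H'^\perp=(H\times H^\perp)\cap(H'\times H'^\perp),$$

and this set is $\sigma$-stable by (a). This proves the theorem for the classical types.

In the remaining cases $W$ is exceptional, and either $|\mathcal M_0|=2$ or $G$ is $S_3$, $S_4$ or $S_5$ (see [L19, 0.3]). We show that $\sigma=1$. If $|\mathcal M_0|=2$, this follows from (b). Otherwise, by (a) and (b), it is enough to see that the functions $N_\Gamma$ separate the points of $\mathcal M_0-\{(1,1)\}$.

The nontrivial subgroups $H_\Gamma$ are, up to conjugacy, as follows (see [L87a], [L19, §3]):

- for $G=S_3$: $S_2,\ S_3$;
- for $G=S_4$: $S_2,\ S_2\times S_2,\ S_3,\ D_8,\ S_4$;
- for $G=S_5$: $S_2,\ S_2\times S_2,\ S_3,\ D_8,\ S_3\times S_2,\ S_4,\ S_5$.

Here $D_8$ is the centralizer of $(12)(34)$, and the others are Young subgroups. By 2.2, $S_{H,H}$ is found by decomposing $\mathrm{Ind}_{Z(h)\cap H}^{Z(h)}1$ for each conjugacy class $h$ of $H$. The table records, for each $(g,\rho)\in\mathcal M_0$, the string of its coefficients in $S_{H,H}$ as $H$ runs through the list above. In each cell the string for $\rho=1$ comes first.

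| $g$ | $G=S_3$ | $G=S_4$ | $G=S_5$ |
|---|---|---|---|
| $1$ | 11, 10, 00 | 11111, 21100, 11010, 10000 | 1111111, 3221110, 3211100, 3110000, 2101000, 1000000 |
| $(12)$ | 11 | 12111, 10100 | 1211211, 2221110, 1010000 |
| $(12)(34)$ | | 01021, 01000, 00010 | 0102111, 0100100, 0001000 |
| $(123)$ | 01 | 00101 | 0010111, 0010010 |
| $(1234)$ | | 00011 | 0001011 |
| $(123)(45)$ | | | 0000101 |
| $(12345)$ | | | 0000001 |

The string 00 belongs to $(1,\mathrm{sgn})$, which is absent from $\mathcal M_0$ in type $G_2$. In each column, the strings other than the first are pairwise distinct. Thus $\sigma=1$, and the theorem is proved.
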